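\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{optthm}{Theorem \ref{optimal}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Si}{\mathcal{S}_{\mathbf{i}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\str}{str}
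\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The crossing formula for string data in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genz, Koshevoy and Schumann described the crystal operators on string data of type $A$ by a crossing formula. We prove such a formula for every symmetrizable Kac--Moody algebra and every reduced word. Crossings are replaced by trails, and the type $A$ rule is applied $L$ times with step size $1/L$. In finite type we determine exactly which $L$ work. We deduce a crossing formula on Lusztig data and prove the conjecture that the moves of the crystal operators on Lusztig data define the string cone.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra and $\ii=(i_1,\dots,i_N)$ a reduced word for the longest element of its Weyl group. Starting from a vertex of the crystal graph of an irreducible representation, walk backwards along arrows of colour $i_1$ as far as possible, then along arrows of colour $i_2$, and so on. The numbers of arrows used form the string datum $x\in\N^N$ of the vertex. The string data are the integer points of the string polytope \cite{Lit,BZ}. The following problem is posed in \cite{GKS}.

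\begin{prob}
Express the crystal operator $f_a$ in terms of string data, for every colour $a$ and every reduced word $\ii$.
\end{prob}

For $\g=\mathfrak{sl}_n$ it is solved by the main theorem of \cite{GKS}. There, two vectors $r(\gamma)$, $s(\gamma)$ are attached to each member $\gamma$ of a poset of paths in the wiring diagram, called $a$-crossings. One has $f_ax=x+s(\gamma^x)$, where $\gamma^x$ is the least crossing maximizing $\langle x,r(\gamma)\rangle$.

In this paper we solve the problem in all types. In place of crossings we use the trails of Berenstein and Zelevinsky \cite{BZ} in the fundamental representation $V(\omega_a)$. They also form a poset $\Gamma_a$ with maps $r$ and $s$ (Section \ref{sec:trails}). Let $\theta_a$ be the coefficient of the $a$-th simple coroot in the highest coroot, and put
\[ L_a=\lcm(1,2,\dots,\theta_a). \]
In finite type our main result is the following.

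\begin{mainthm}
For every $x\in\R^N$ there is a least $\gamma^x\in\Gamma_a$ maximizing $\langle x,r(\gamma)\rangle$. Put $T_L(x)=x+\frac1L s(\gamma^x)$. If $L_a$ divides $L$, then on string data
\[ f_a=\underbrace{T_L\circ\dots\circ T_L}_{L\text{ times}}. \]
\end{mainthm}

The theorem is proved for all symmetrizable Kac--Moody algebras and reduced words of arbitrary Weyl group elements. If $\omega_a$ is minuscule, as it always is in type $A$, then $L_a=1$ and the rule of \cite{GKS} holds without change. One might hope that a single step always suffices. This is false, and our number of steps is the best possible.

\begin{optthm}
The formula $f_a=T_L^L$ holds for all reduced words of the longest element if and only if $L_a$ divides $L$.
\end{optthm}

The largest value of $L_a$ is $2$ in types $B$, $C$, $D$, it is $6$ for $G_2$ and $E_6$, it is $12$ for $F_4$ and $E_7$, and it is $60$ for $E_8$. We also find the admissible $L$ for each individual word. Although several steps are needed, in finite type their sum is again a single vector $s(\gamma)$ (Theorem \ref{single}).

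There are two applications. The first is a crossing formula on Lusztig data in all finite types (Theorem \ref{lusztig}). The second concerns the conjecture of \cite{GKS1} that the string cone is polar to the vectors $f_a^*\xi-\xi$, where $\xi$ runs over the Lusztig data. In type $A$ this was shown in \cite{Ze} for words adapted to quivers and in \cite{GKS1} for all words. We prove it in Theorem \ref{polar}. Outside the simply-laced case the string cone has to be that of the Langlands dual algebra.

Beyond type $A$, rules for the crystal operators on Lusztig data were given for special reduced words by Reineke \cite{Rei} and by Salisbury, Schultze and Tingley \cite{SST}. For skew-symmetric cluster algebras, which cover the simply-laced finite types, Fei \cite{Fei} expresses crystal operators through generic ranks of morphisms between representations of quivers with potential. Our rule needs only a finite list of vectors. The trail formula for the function $\varepsilon_a$ is due to \cite{BZ} in finite type. Joseph \cite{Jo} obtains such a formula for Kac--Moody algebras assuming the absence of ``false trails''; no such assumption is needed here. We do not give a new description of the trails themselves. An algorithm listing them in classical types is in \cite{KKN}.

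The proof uses neither wiring diagrams nor braid moves. We embed $f_a$ in a piecewise linear flow. An invariant bilinear form identifies the velocity of this flow at generic points, and a concavity property selects the velocity at all other points. Real string data and Pitman transforms are taken from Biane, Bougerol and O'Connell \cite{BBO1,BBO2}, and geometric lifting from \cite{BZ,BK}. Regarding the flow as Hamiltonian is close in spirit to \cite{ABHL}.

Sections \ref{sec:crystals}--\ref{sec:trails} introduce crystals, string data and trails. The formula is stated in Section \ref{sec:main}, and its optimality is shown in Section \ref{sec:optimal}. Section \ref{sec:lusztig} treats Lusztig data and the conjecture. Section \ref{sec:proof}, which is independent of Sections \ref{sec:optimal} and \ref{sec:lusztig}, constructs the flow. Section \ref{sec:single} shows that the steps add up to one trail.

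\section{Crystals}\label{sec:crystals}

\subsection{Notation}
Let $\g$ be a symmetrizable Kac--Moody algebra with finite index set $I$, Chevalley generators $E_i,F_i$, simple coroots $h_i$, linearly independent simple roots $\alpha_i$ and fundamental weights $\omega_i$. Put $c_{ij}=\alpha_j(h_i)$. The invariant form satisfies $(\lambda,\alpha_i)=d_i\lambda(h_i)$ with $d_i>0$. The simple reflections are denoted by $\sigma_i$. We write $\N=\{0,1,\dots\}$, $\one_k$ for the unit vectors of $\R^N$, and $\langle\cdot,\cdot\rangle$ for its standard scalar product.

By \emph{finite type} we mean that $\g$ is simple and finite dimensional and that the reduced word under consideration is one for the longest element $w_0$.

\subsection{Crystals of representations}
For dominant $\lambda$ let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$, and let $B(\lambda)$ be its crystal. Let $B(\infty)$ be the crystal of $U_q^-$, with highest element $b_\infty$, maps $e_i,f_i,\varepsilon_i,\varphi_i,\wt$ and Kashiwara involution $*$. We put $f_i^*=*f_i*$. We view $B(\lambda)$ as a subset of $B(\infty)$, with weights shifted by $\lambda$. The inclusion respects $e_i$ and $\varepsilon_i$, and it respects $f_i$ wherever $f_i$ is nonzero on $B(\lambda)$.

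\begin{lem}\label{pos}
If $\Pi$ is a product of Chevalley generators, then the coefficient of $v_\lambda$ in $\Pi v_\lambda$ is nonnegative.
\end{lem}
\begin{proof}
By \cite[Theorem 6.2]{KK}, an integral form of $V(\lambda)$ is the Grothendieck group of projective modules over the cyclotomic quiver Hecke algebras. The generators act by functors, and the highest weight space corresponds to the category of vector spaces. So the coefficient is a dimension.
\end{proof}

\section{String parametrizations}\label{sec:string}

\subsection{Reduced words}
Fix a reduced word $\ii=(i_1,\dots,i_N)$ for a Weyl group element $w$, and put $w_k=\sigma_{i_1}\cdots\sigma_{i_k}$. For $u\in\R^N$ set $|u|_k=\sum_{l>k}u_l\alpha_{i_l}$, $|u|=|u|_0$ and
\[ U(u)_k=u_k+\sum_{l>k}c_{i_k,i_l}u_l,\qquad \eta_k(u)=u_k+\sum_{l<k}c_{i_k,i_l}u_l. \]
The linear map $U$ is invertible, and
\begin{equation}\label{sym}
\sum_k d_{i_k}\bigl(u_kU(v)_k+v_kU(u)_k\bigr)=(|u|,|v|)=\sum_k d_{i_k}\bigl(u_k\eta_k(v)+v_k\eta_k(u)\bigr).
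\end{equation}
We write $u\le v$ if $|v-u|_k$ is a nonnegative combination of simple roots for all $0\le k\le N$. This is a partial order on $\R^N$. For a weight $\lambda$ define $z(\lambda)\in\Z^N$ by
\[ w_{k-1}^{-1}\lambda-w_k^{-1}\lambda=z(\lambda)_k\,\alpha_{i_k}. \]
Thus $z(\lambda)_k$ is the value of $\lambda$ on the positive coroot $w_{k-1}h_{i_k}$.

\subsection{String data and the Kashiwara embedding}
The \emph{string datum} $\str(b)=x$ of $b\in B(\infty)$ is defined by $x_k=\varepsilon_{i_k}(e_{i_{k-1}}^{x_{k-1}}\cdots e_{i_1}^{x_1}b)$. The Demazure crystal
\[ B_w=\{f_{i_1}^{n_1}\cdots f_{i_N}^{n_N}b_\infty\mid n\in\N^N\} \]
depends only on $w$, the set $B_w\cup\{0\}$ is stable under all $e_i$, and $B_w^*=B_{w^{-1}}$ \cite[\S\S 3.2--3.3]{Ka}. Hence $b\in B_w$ if and only if $e_{i_N}^{x_N}\cdots e_{i_1}^{x_1}b=b_\infty$. We identify $B_w$ with $\Si=\str(B_w)$. Every finite subset of $B(\infty)$ lies in some $B_w$, and $B_{w_0}=B(\infty)$ in finite type.

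For $b\in B(\infty)$ define $y=y(b)\in\N^N$ by letting $(y_N,\dots,y_1)$ be the string datum of $b^*$ for the reversed word. By \cite[Theorem 2.2.1]{Ka} there is a strict embedding
\[ B(\infty)\to B(\infty)\otimes B_{i_1}\otimes\dots\otimes B_{i_N},\qquad b\mapsto b'\otimes b_{i_1}(-y_1)\otimes\dots\otimes b_{i_N}(-y_N), \]
where the $B_i$ are the elementary crystals. Here $b'=b_\infty$ if and only if $b\in B_w$. For a letter $i$ of $\ii$ put
\[ M_i(y)=\max\{\eta_k(y)\mid i_k=i\}. \]
The tensor product rule gives the following.

\begin{lem}\label{tensor}
Let $b\in B_w$ and $y=y(b)$. Then $\varepsilon_i(b)=\max(0,M_i(y))$. If $M_i(y)>0$, then $y(e_ib)=y-\one_k$ for the first $k$ with $i_k=i$ and $\eta_k(y)=M_i(y)$. Moreover, $f_ib\in B_w$ if and only if $M_i(y)\ge0$.
\end{lem}

\section{Trails}\label{sec:trails}

\begin{defi}[\cite{BZ}]
An \emph{$\ii$-trail} from $\pi_0$ to $\pi_N$ in $V=V(\lambda)$ is a sequence of weights $\pi=(\pi_0,\dots,\pi_N)$ such that $\pi_{k-1}-\pi_k=n_k\alpha_{i_k}$ with $n_k\in\N$, and such that the map
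\[ E_{i_1}^{n_1}\cdots E_{i_N}^{n_N}\colon V_{\pi_N}\to V_{\pi_0} \]
is nonzero. We put $n(\pi)=(n_1,\dots,n_N)$ and $\check r(\pi)_k=-\frac12(\pi_{k-1}+\pi_k)(h_{i_k})$.
\end{defi}

From now on $a$ is a letter occurring in $\ii$. We abbreviate $\mu_k=w_k^{-1}\omega_a$ and $z=z(\omega_a)$.

\begin{defi}
Let $\Gamma_a$ be the finite set of $\ii$-trails from $\sigma_a\omega_a$ to $\mu_N$ in $V(\omega_a)$. For $\gamma\in\Gamma_a$ put
\[ s(\gamma)=z-n(\gamma),\qquad r(\gamma)_k=\frac{d_{i_k}}{d_a}\,\check r(\gamma)_k. \]
We write $\gamma\preceq\gamma'$ if every $\gamma_k-\gamma'_k$ is a nonnegative combination of simple roots.
\end{defi}

We have $|s(\gamma)|_k=\mu_k-\gamma_k$. So $\gamma\preceq\gamma'$ means $s(\gamma)\le s(\gamma')$. Since $U(u)_k=\frac12(|u|_{k-1}+|u|_k)(h_{i_k})$ and $(\mu_{k-1}+\mu_k)(h_{i_k})=0$, we also get
\begin{equation}\label{rs}
|s(\gamma)|=\alpha_a,\qquad \check r(\gamma)=U(s(\gamma)).
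\end{equation}
In particular $r(\gamma)$ and $s(\gamma)$ are related by an invertible linear map, and each determines $\gamma$. The set $\Gamma_a$ is nonempty by Proposition \ref{trailformula} below. For $x\in\R^N$ we put
\[ H(x)=\max_{\gamma\in\Gamma_a}\langle x,r(\gamma)\rangle,\qquad \Gamma_a(x)=\{\gamma\in\Gamma_a\mid\langle x,r(\gamma)\rangle=H(x)\}. \]

\begin{ex}\label{exB2}
Take type $B_2$ with $c_{12}=-2$ and $c_{21}=-1$. Let $\ii=(1,2,1,2)$ and $a=2$. Then $z=(0,1,2,1)$, and $\Gamma_2$ is the following chain $\gamma^1\prec\gamma^2\prec\gamma^3\prec\gamma^4$.
\[
\begin{array}{c|ccc}
 & n & s & r\\ \hline
\gamma^1 & (0,0,2,1) & (0,1,0,0) & (-1,1,0,0)\\
\gamma^2 & (1,0,1,1) & (-1,1,1,0) & (-\frac12,0,\frac12,0)\\
\gamma^3 & (2,0,0,1) & (-2,1,2,0) & (0,-1,1,0)\\
\gamma^4 & (2,1,0,0) & (-2,0,2,1) & (0,0,0,1)
\end{array}
\]
\end{ex}

\section{Dual Crossing Formula for string parametrizations}\label{sec:main}

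Let $\theta$ be an upper bound for all $n_k(\gamma)$ with $\gamma\in\Gamma_a$. In finite type we may take $\theta=\theta_a$. Indeed, every weight $\nu$ of $V(\omega_a)$ satisfies $\nu(h_i)\le\theta_a$, so a root string in $V(\omega_a)$ has at most $\theta_a$ steps.

\begin{thm}[Dual Crossing Formula]\label{main}
For every $x\in\R^N$ the set $\Gamma_a(x)$ has a least element $\gamma^x$ and a greatest element $\gamma_x$. For a positive integer $L$ put
\[ T_L(x)=x+\tfrac1Ls(\gamma^x),\qquad \overline T_L(x)=x-\tfrac1Ls(\gamma_x). \]
If $\lcm(1,\dots,\theta)$ divides $L$, then for $x\in\Si$
\begin{align*}
\varepsilon_a(x)&=\max(0,H(x)),\\
f_ax&=T_L^{L}(x)\quad\text{if }H(x)\ge0,\\
e_ax&=\overline T_L^{\,L}(x)\quad\text{if }H(x)>0.
\end{align*}
If $H(x)<0$, then $f_ax\notin B_w$. In particular, $H\ge0$ on $\Si$ in finite type.
\end{thm}

The same formulas hold on the string polytope of $B(\lambda)$, except that $f_ax=0$ there when $\varphi_a(x)=\varepsilon_a(x)+(\lambda-|x|)(h_a)$ vanishes. If $b$ is labelled by $\str(b^*)$, as in the polyhedral realization of \cite{NZ}, then they compute the $*$-crystal structure. So the theorem extends both the formula for string polytopes and the formula for string cones in \cite{GKS}.

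\begin{ex}
In Example \ref{exB2} take $x=(1,0,0,0)$, the string datum of $f_1b_\infty$. Then $\Gamma_2(x)=\{\gamma^3,\gamma^4\}$ and $T_2(x)=(0,\frac12,1,0)$. At this point the maximizers are $\gamma^1,\gamma^2,\gamma^3$, so
\[ f_2x=T_2^2(x)=(0,1,1,0). \]
A single step would give $(-1,1,2,0)$, which is not a string datum. Note that $f_2x=x+s(\gamma^2)$, but $\gamma^2\notin\Gamma_2(x)$.
\end{ex}

We derive Theorem \ref{main} from a statement about a flow. Call a map between coordinate spaces \emph{integrally piecewise linear} if its domain is a finite union of full-dimensional closed polyhedral cones, on each of which the map is given by an integer matrix. This class is closed under sums, differences, maxima, minima and composition.

\begin{thm}\label{flow}
For every $x\in\R^N$ the set $\Gamma_a(x)$ has a least element $\gamma^x$ and a greatest element $\gamma_x$. There is an integrally piecewise linear action $(x,t)\mapsto\Phi^t(x)$ of $\R$ on $\R^N$ with the following properties.
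\begin{enumerate}
\item At $t=0$, the path $t\mapsto\Phi^t(x)$ has right derivative $s(\gamma^x)$ and left derivative $s(\gamma_x)$.
\item Let $x\in\Si$. Then $\varepsilon_a(x)=\max(0,H(x))$, and $e_ax=\Phi^{-1}(x)$ if $H(x)>0$. We have $f_ax\in B_w$ if and only if $H(x)\ge0$, and then $f_ax=\Phi^1(x)$.
\end{enumerate}
\end{thm}

Theorem \ref{flow} is proved in Section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\Z^N$. The path $t\mapsto\Phi^t(x)$ consists of finitely many affine pieces. Each has the form $p+t\,s(\gamma)$ with $p\in\Z^N$ and $\gamma\in\Gamma_a$. If the slope changes from $s(\gamma)$ to $s(\gamma')$ at $t_0$, then continuity gives
\[ t_0\bigl(n(\gamma')-n(\gamma)\bigr)\in\Z^N. \]
The vector $n(\gamma')-n(\gamma)$ has a nonzero entry of absolute value at most $\theta$. Hence $t_0\in\frac1L\Z$, and the path is affine on each interval $[\frac jL,\frac{j+1}L]$ with $j\in\Z$. By Theorem \ref{flow}(1), $T_L$ sends $\Phi^{j/L}(x)$ to $\Phi^{(j+1)/L}(x)$, and $\overline T_L$ sends it back. Now apply Theorem \ref{flow}(2).
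\end{proof}

\section{The optimal number of steps}\label{sec:optimal}

In this section and the next we are in finite type. Let $\g^\vee$ be the Langlands dual algebra, with fundamental weights $\omega_i^\vee$. We use \cite[Theorem 3.10]{BZ}: the set $\Si$ consists of the integer points of the \emph{string cone}
\begin{equation}\label{cone}
\{x\in\R^N\mid\langle x,-\check r(\pi)\rangle\ge0\text{ for all }\pi\},
\end{equation}
where $\pi$ runs over the $\ii$-trails from $\omega_i^\vee$ to $w_0\sigma_i\omega_i^\vee$ in the $\g^\vee$-modules $V(\omega_i^\vee)$, $i\in I$.

\begin{lem}\label{shift}
Let $\rho=\sum_i\omega_i$ and $x\in\Z^N$. Then $\Gamma_a(x+Kz(\rho))=\Gamma_a(x)$ for all $K$, and $x+Kz(\rho)\in\Si$ for all large integers $K$.
\end{lem}
\begin{proof}
Suppose that $\pi_{k-1}-\pi_k\in\R\alpha_{i_k}$ for all $k$. Since $w_{k-1}^{-1}\rho+w_k^{-1}\rho$ is orthogonal to $\alpha_{i_k}$, telescoping gives
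\[ \sum_kz(\rho)_k\bigl(\alpha_{i_k},\tfrac12(\pi_{k-1}+\pi_k)\bigr)=(\rho,\pi_0)-(w_0\rho,\pi_N). \]
For $\gamma\in\Gamma_a$ this says $\langle z(\rho),r(\gamma)\rangle=1$. For the trails in \eqref{cone}, after identifying coweights with weights through the form, it says $\langle z(\rho),-\check r(\pi)\rangle=\rho(h_i)=1$.
\end{proof}

Call $L$ \emph{admissible} for $(\ii,a)$ if $f_a=T_L^L$ on $\Si$. Let $Q$ be the convex hull of $r(\Gamma_a)$. For an edge $\mathcal E$ of $Q$ choose a primitive integer vector $\ell$ parallel to it. If $r(\gamma)$ and $r(\gamma')$ lie on $\mathcal E$, then $\langle s(\gamma)-s(\gamma'),r(\gamma)-r(\gamma')\rangle=0$ by \eqref{sym} and \eqref{rs}. So $\langle s(\gamma),\ell\rangle$ has the same value for all trails on $\mathcal E$. We denote its absolute value by $m(\mathcal E)$.

\begin{prop}\label{edges}
All $m(\mathcal E)$ are positive. The integer $L$ is admissible for $(\ii,a)$ if and only if $m(\mathcal E)$ divides $L$ for every edge $\mathcal E$ of $Q$.
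\end{prop}
\begin{proof}
Fix $\mathcal E$, put $m=m(\mathcal E)$, and choose the sign of $\ell$ so that $\langle s(\gamma),\ell\rangle=-m$ on $\mathcal E$. Choose $x^0\in\Z^N$ such that $\Gamma_a(x^0)$ is the set of trails on $\mathcal E$.

Suppose $m=0$. Then $\Gamma_a(\Phi^tx^0)=\Gamma_a(x^0)$ for small $t>0$. So the left and right derivatives of the path differ at all these times, which is impossible for a piecewise affine path. Hence $m>0$.

Choose $u\in\Z^N$ with $\langle u,\ell\rangle=1$ and put $x=u+K'x^0+Kz(\rho)$. Take $K'$ so large that only trails on $\mathcal E$ are maximizers within distance $\max_\gamma\|s(\gamma)\|$ of $x$. Then take $K$ so large that $x\in\Si$. In this ball the maximizer is one end $\gamma^+$ of $\mathcal E$ where $\langle\cdot,\ell\rangle>0$, and the other end $\gamma^-$ where $\langle\cdot,\ell\rangle<0$. The function $\langle\cdot,\ell\rangle$ equals $1$ at $x$ and decreases at rate $m$ along the flow. By Theorem \ref{flow}(1), the least maximizer is therefore $\gamma^-$ where this function vanishes. Hence, with $j=\lceil L/m\rceil$,
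\[ f_ax=x+\tfrac1ms(\gamma^+)+\bigl(1-\tfrac1m\bigr)s(\gamma^-),\qquad
T_L^L(x)=x+\tfrac jLs(\gamma^+)+\bigl(1-\tfrac jL\bigr)s(\gamma^-). \]
These agree only if $m$ divides $L$.

Conversely, let $x\in\Z^N$ and suppose that the slope of its path changes at $x'=\Phi^{t_0}(x)$. Then $x'=p+t_0s(\gamma_{x'})$ with $p\in\Z^N$. The face of $Q$ spanned by $\Gamma_a(x')$ is not a point, and the greatest element $\gamma_{x'}$ gives one of its vertices. Take an edge $\mathcal E$ of this face through that vertex. Then $\langle x',\ell\rangle=0$, so $t_0m(\mathcal E)\in\Z$. If all $m(\mathcal E)$ divide $L$, we conclude as in the proof of Theorem \ref{main}.
\end{proof}

Write $I=I_-\sqcup I_+$, where each part is a set of pairwise orthogonal simple roots and $a\in I_+$. Order both parts. The concatenation of the blocks $I_-,I_+,I_-,\dots$, with as many blocks as the Coxeter number, is a reduced word $\ii_a$ for $w_0$ \cite[Ch.~V, \S6, Exercise 2]{Bou}.

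\begin{thm}\label{optimal}
The following are equivalent: $L$ is admissible for all reduced words of $w_0$; $L$ is admissible for $\ii_a$; $L_a$ divides $L$. In particular, the one-step formula $f_ax=x+s(\gamma^x)$ holds for all reduced words if and only if $\omega_a$ is minuscule.
\end{thm}
\begin{proof}
By Theorem \ref{main} and Proposition \ref{edges}, it suffices to find, for $\ii=\ii_a$ and each $2\le m\le\theta_a$, an edge with $m(\mathcal E)=m$.

Let $q=|I|$. The word has period $q$, we have $\mu_q=\sigma_a\omega_a$, and $z_l\le1$ for $l\le q$. The $z_l$ are the coefficients of $h_a$ in the positive coroots, so they take all the values $1,\dots,\theta_a$. Hence $z_{k+q}=m$ for some $k\ge1$. Put $i=i_k=i_{k+q}$. For $0\le j\le m$ define $\gamma^{(j)}$ by
\[ n(\gamma^{(j)})=(z_{q+1},\dots,z_{q+k-1},\,j,\,\underbrace{0,\dots,0}_{q-1},\,m-j,\,z_{k+q+1},\dots,z_N). \]
The associated operator is $E_{i_{q+1}}^{z_{q+1}}\cdots E_{i_N}^{z_N}$, which maps the weight space of $\mu_N$ onto that of $\mu_q$. So $\gamma^{(j)}\in\Gamma_a$.

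The letter $i$ does not occur strictly between the positions $k$ and $k+q$. So the $\gamma^{(j)}$ are exactly the trails with $\gamma_l=\mu_{l+q}$ for $l<k$ and $\gamma_l=\mu_l$ for $l\ge k+q$. Since the $\mu_l$ are extremal weights, these are the trails maximizing
\[ \sum_{l<k}(\gamma_l,\mu_{l+q})+\sum_{l\ge k+q}(\gamma_l,\mu_l), \]
which is an affine function of $r(\gamma)$. Thus they span an edge $\mathcal E$ of $Q$.

The $l$-th weights of $\gamma^{(j)}$ and $\gamma^{(j+1)}$ differ by $\alpha_i$ for $k\le l<k+q$ and agree otherwise. By the definition of $r$, the edge is parallel to the primitive vector
\[ \ell=\one_k+\sum_{k<l<k+q}c_{i,i_l}\one_l+\one_{k+q}. \]
We have $\langle u,\ell\rangle=U(u)_k-U(u)_{k+q}$ and $U(z)_l=-\mu_N(h_{i_l})$, so $\langle z,\ell\rangle=0$. As $\langle n(\gamma^{(j)}),\ell\rangle=m$, we obtain $m(\mathcal E)=m$.
\end{proof}

\section{The Crossing Formula on Lusztig data}\label{sec:lusztig}

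We identify $B(\infty)$ with the set $\N^N$ of $\ii$-Lusztig data, normalized as in \cite{BZ,GKS1} so that $\varepsilon_{i_1}(\xi)=\xi_1$. For dominant $\lambda$ there is a bijection $B(\lambda)\to B(-w_0\lambda)$ which negates weights and interchanges $e_i$ with $f_i$ for all $i$. By a theorem of Morier-Genoud \cite[Corollaire 3.5]{MG1} (see also \cite{MG2}), it sends the element with string datum $x$ to the element with Lusztig datum
\[ G^\lambda(x)=\bigl(\lambda(h_{i_k})-U(x)_k\bigr)_{1\le k\le N}. \]
For $\gamma\in\Gamma_a$ put $\check s(\gamma)_k=\frac{d_{i_k}}{d_a}s(\gamma)_k$. In simply-laced types $\check s=s$ and $\check r=r$.

\begin{thm}[Crossing Formula]\label{lusztig}
For every $\xi\in\R^N$ there is a greatest $\check\gamma_\xi\in\Gamma_a$ maximizing $\langle\xi,\check s(\gamma)\rangle$. Put $\check T_L(\xi)=\xi+\frac1L\check r(\check\gamma_\xi)$. If $L_a$ divides $L$, then for every Lusztig datum $\xi$
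\[ \varepsilon_a(\xi)=\max_{\gamma\in\Gamma_a}\langle\xi,\check s(\gamma)\rangle,\qquad f_a\xi=\check T_L^{L}(\xi). \]
\end{thm}
\begin{proof}
We transfer Theorem \ref{main} along $G^\lambda$, as is done in the opposite direction in \cite{GKS}. By \eqref{sym} and \eqref{rs}, for all $x\in\R^N$
\[ \langle G^\lambda(x),\check s(\gamma)\rangle=\langle x,r(\gamma)\rangle+(\lambda-|x|)(h_a). \]
So for $\xi=G^\lambda(x)$ the maximizers form the set $\Gamma_a(x)$, and $\check\gamma_\xi=\gamma_x$. Hence $G^\lambda\circ\overline T_L=\check T_L\circ G^\lambda$ by \eqref{rs}.

Given a Lusztig datum $\xi$, choose $\lambda$ such that $\xi$ and $f_a\xi$ lie in $B(-w_0\lambda)$, and write $\xi=G^\lambda(x)$. Then $\varepsilon_a(\xi)=\varphi_a(x)=H(x)+(\lambda-|x|)(h_a)$ and $f_a\xi=G^\lambda(e_ax)$. Theorem \ref{main} now gives both formulas.
\end{proof}

\begin{thm}\label{polar}
For every reduced word $\ii$ of $w_0$, the cone
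\[ \{x\in\R^N\mid\langle x,f_a^*\xi-\xi\rangle\ge0\text{ for all }a\in I,\ \xi\in\N^N\} \]
is the string cone of $\g^\vee$ for $\ii$. In particular, it is the string cone of $\g$ if $\g$ is simply laced.
\end{thm}
\begin{proof}
We first show that the vectors $f_a\xi-\xi$ have the same convex hull as $\check r(\Gamma_a)$. Each of them is an average of elements of $\check r(\Gamma_a)$, by Theorem \ref{lusztig}. Conversely, let $r(\gamma)$ be a vertex of $Q$. By Lemma \ref{shift} there is $x\in\Si$ such that $\gamma$ is the only maximizer on a large ball around $x$. Then $f_ax=x+s(\gamma)$. For $\lambda$ large and $\xi=G^\lambda(f_ax)$ we get $f_a\xi-\xi=G^\lambda(x)-G^\lambda(f_ax)=\check r(\gamma)$.

Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$ and let $\mathbf j=(i_N^*,\dots,i_1^*)$. By \cite[Proposition 3.3(iii)]{BZ}, the $\mathbf j$-Lusztig datum of $b^*$ is the reversed $\ii$-Lusztig datum of $b$. So the vectors $f_a^*\xi-\xi$ have the same convex hull as the reversed vectors $\check r(\gamma)$, where $\gamma$ runs over the $\mathbf j$-trails from $\sigma_a\omega_a$ to $w_0\omega_a$.

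Put $\pi_k=w_0\gamma_{N-k}$. Conjugating by a lift of $w_0$ and transposing with respect to the contravariant form, we see that $\gamma\mapsto\pi$ is a bijection onto the $\ii$-trails from $\omega_a$ to $w_0\sigma_a\omega_a$ in $V(\omega_a)$. Moreover $\check r(\gamma)_{N+1-k}=-\check r(\pi)_k$. The claim is now \eqref{cone} applied to $\g^\vee$.
\end{proof}

The dual algebra cannot be omitted, since the string cones of $B_2$ and $C_2$ for the word $(1,2,1,2)$ differ.

\section{Proof of Theorem \ref{flow}}\label{sec:proof}

We return to an arbitrary symmetrizable $\g$ and an arbitrary reduced word.

\subsection{Pitman transforms}
Let the letter $i$ occur at the positions $k_1<\dots<k_q$. For $y\in\R^N$ put $m_0=0$ and $m_p=m_p(y)=\max(\eta_{k_1}(y),\dots,\eta_{k_p}(y))$, so that $m_q=M_i(y)$. Define
\[ P_iy=y-\sum_{p=1}^q(m_p-m_{p-1})\one_{k_p}. \]
For $y'=P_iy$ we have
\begin{equation}\label{etaP}
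\eta_{k_p}(y')=\eta_{k_p}(y)-m_p-m_{p-1}.
\end{equation}
Thus $\eta_{k_1}(y')=0$. For $p\ge2$ the numbers $m_p-m_{p-1}$ and $m_p-\eta_{k_p}(y)$ are nonnegative and one of them vanishes. By \eqref{etaP} this is equivalent to
\begin{equation}\label{inverse}
m_{p-1}=\min\bigl(m_p,-\eta_{k_p}(y')\bigr).
\end{equation}
Conversely, given $m_q\in\R$ and $y'$ with $\eta_{k_1}(y')=0$, the recursion \eqref{inverse} determines a unique $y$ with $M_i(y)=m_q$ and $P_iy=y'$. Hence $(M_i,P_i)$ is a bijection from $\R^N$ onto $\R\times\{\eta_{k_1}=0\}$.

Let $\psi_i^ty$ be the point with $P_i\psi_i^ty=P_iy$ and $M_i(\psi_i^ty)=M_i(y)+t$. This defines an integrally piecewise linear action of $\R$. For $t\ge0$, \eqref{inverse} gives $m_p(\psi_i^{-t}y)=\min(m_p,M_i(y)-t)$. So $\psi_i^{-t}$ changes only the coordinates $k_1,\dots,k_q$, and
\begin{equation}\label{psi}
\sum_{p'\le p}(\psi_i^{-t}y)_{k_{p'}}=\sum_{p'\le p}y_{k_{p'}}-\max\bigl(0,\,m_p-M_i(y)+t\bigr).
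\end{equation}
Comparison with Lemma \ref{tensor} shows that
\begin{equation}\label{epsi}
y(e_ib)=\psi_i^{-1}y(b)\qquad\text{for }b\in B_w\text{ with }\varepsilon_i(b)>0.
\end{equation}

We now iterate along $\ii$. Put $y^{(0)}=y$. Given a vector $y^{(k-1)}$ for the word $(i_k,\dots,i_N)$, let $x_k=M_{i_k}(y^{(k-1)})$. Let $y^{(k)}$ be $P_{i_k}y^{(k-1)}$ with its first coordinate, which is zero, removed. Each map $y\mapsto(x_1,\dots,x_k,y^{(k)})$ is a bijection of $\R^N$, and both it and its inverse are integrally piecewise linear. For $k=N$ we denote it by $X$. Note that $|y^{(k)}|=|x|_k$.

\begin{lem}\label{Xstr}
For $b\in B_w$ we have $X(y(b))=\str(b)$.
\end{lem}
\begin{proof}
Let $y=y(b)$ and $x=X(y)$. We show by induction that $b_k=e_{i_k}^{x_k}\cdots e_{i_1}^{x_1}b$ satisfies $y(b_k)=(0,\dots,0,y^{(k)})$ and that $x_k=\varepsilon_{i_k}(b_{k-1})$. Put $i=i_k$. On $y(b_{k-1})$ we have $\eta_l=0$ for $l<k$, and $\eta_k\ge0$ because $y(b_{k-1})\in\N^N$. So all $m_p$ are nonnegative, and the leading zeros affect neither $M_i$ nor $P_i$. Thus $\varepsilon_i(b_{k-1})=x_k$. By \eqref{psi}, $\psi_i^{-x_k}$ agrees with $P_i$ at $y(b_{k-1})$. Now use \eqref{epsi}.
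\end{proof}

We define the flow by
\[ \Phi^t=X\circ\psi_a^t\circ X^{-1}. \]

\subsection{An invariant bilinear form}
Let $\Omega$ be the set of $y\in\R^N$ such that the $\eta_l(y)$ with $i_l=a$ are pairwise distinct and, for each $k$, the $\eta_l(y^{(k-1)})$ with $l\ge k$ and $i_l=i_k$ are pairwise distinct. It is open and dense, since the maps $y\mapsto(x_1,\dots,x_k,y^{(k)})$ are homeomorphisms. Near each point of $\Omega$ the map $X$ agrees with an invertible linear map. Put
\[ \chi(u,v)=\sum_kd_{i_k}u_k\eta_k(v). \]

\begin{lem}\label{form}
If $X$ agrees with the linear map $A$ near $y\in\Omega$, then for all $u,v\in\R^N$
\[ \chi(u,v)=\sum_kd_{i_k}\,U(Au)_k\,(Av)_k. \]
\end{lem}
\begin{proof}
Let $i=i_1$. Near $y$ the maps $m_p$, $M_i$ and $P_i$ are linear, and in this proof the same symbols denote these linear maps. Put $\Delta_p=m_p-m_{p-1}$ and write $u=u'+u''$, where $u'=P_iu$ and $u''=\sum_p\Delta_p(u)\one_{k_p}$. Do the same for $v$.

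For each $p$, either $\Delta_p=0$ or $m_p=\eta_{k_p}$. In the second case $\eta_{k_p}(v')=-m_{p-1}(v)$ by \eqref{etaP}. With $\Sigma(u,v)=\sum_{p'<p}\Delta_p(u)\Delta_{p'}(v)$ we obtain, using \eqref{sym} in the second line,
\begin{align*}
\chi(u'',v')&=-d_i\Sigma(u,v),\\
\chi(u',v'')&=(|u'|,|v''|)-\chi(v'',u')=M_i(v)\,(|u'|,\alpha_i)+d_i\Sigma(v,u),\\
\chi(u'',v'')&=d_i\sum_p\Delta_p(u)\Delta_p(v)+2d_i\Sigma(u,v).
\end{align*}
Since $M_i=\sum_p\Delta_p$, adding these gives
\[ \chi(u,v)=\chi(u',v')+d_i\bigl(M_i(u)+|u'|(h_i)\bigr)M_i(v). \]
The last term equals $d_iU(Au)_1(Av)_1$. As $u'_1=v'_1=0$, the term $\chi(u',v')$ is the value of the form attached to $(i_2,\dots,i_N)$. The lemma follows by induction on $N$.
\end{proof}

\subsection{Geometric lifting}
We work with operators on the real forms of the modules $V(\lambda)$. Put $\xx_i(t)=\exp(tE_i)$ and $\yy_i(t)=\exp(tF_i)$. Let $t^{h_i}$ act on the weight $\nu$ by $t^{\nu(h_i)}$. Let $\overline\sigma_i$ and $\zz_i(t)=\yy_i(t)t^{-h_i}$ be the images of
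$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1/t&0\\1&t\end{smallmatrix}\right)$
under the $i$-th action of $SL_2(\R)$. For $t,\tau>0$ and $j\ne i$ one checks directly that
\begin{gather}
\xx_i(\tau)\zz_i(t)=\zz_i(t')\xx_i(\tau tt')\ \text{ with }t'=\frac t{1+\tau t},\qquad
\xx_i(\tau)\zz_j(t)=\zz_j(t)\xx_i(t^{c_{ji}}\tau),\label{comm}\\
\zz_i(t)=\xx_i(1/t)\,\overline\sigma_i\,\xx_i(t).\label{bruhat}
\end{gather}
For $Y\in\R_{>0}^N$ put $g(Y)=\zz_{i_1}(Y_1)\cdots\zz_{i_N}(Y_N)$ and
\[ \widehat\eta_k=Y_k\prod_{l<k}Y_l^{c_{i_l,i_k}},\qquad S_{i,k}=\sum_{l\le k,\ i_l=i}\widehat\eta_l. \]
Moving the torus factors to the right gives
\begin{equation}\label{gtorus}
g(Y)=\yy_{i_1}(\widehat\eta_1)\cdots\yy_{i_N}(\widehat\eta_N)\prod_kY_k^{-h_{i_k}}.
\end{equation}
By \eqref{comm} we have, for $\tau>0$,
\begin{equation}\label{push}
\xx_i(\tau)g(Y)=g(Y')\xx_i(\tau'),\qquad
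\tau'=\tau\prod_{i_k=i}Y_kY_k'\prod_{i_k\ne i}Y_k^{c_{i_k,i}},
\end{equation}
where $Y'_k=Y_k$ for $i_k\neq i$. Apply the same identity for the first $k$ factors to $v_{\omega_i}$ and compare the coefficients of $v_{\omega_i}$. By \eqref{gtorus} we find
\begin{equation}\label{Yprime}
\prod_{l\le k,\ i_l=i}Y'_l=(1+\tau S_{i,k})^{-1}\prod_{l\le k,\ i_l=i}Y_l.
\end{equation}

Now let $i=i_1$. Apply \eqref{bruhat} to the first factor of $g(Y)$, and then \eqref{push} with $\tau=Y_1$ to the remaining factors. This gives
\[ g(Y)=\xx_i(1/Y_1)\,\overline\sigma_i\,g(Y^{(1)})\,\xx_i(p_1), \]
where $Y^{(1)}$ is a positive vector for the word $(i_2,\dots,i_N)$. For this shorter word the factor $1+\tau S_{i,k}$ in \eqref{Yprime} equals $S_{i,k}/Y_1$, where now $S_{i,k}$ refers to the full word. Hence, with $\widehat x_1=S_{i,N}$,
\begin{equation}\label{liftP}
\prod_{2\le l\le k,\ i_l=i}Y^{(1)}_l=S_{i,k}^{-1}\prod_{l\le k,\ i_l=i}Y_l,\qquad
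p_1=\widehat x_1\prod_{l\ge2}\bigl(Y^{(1)}_l\bigr)^{c_{i_l,i}}.
\end{equation}
Iterating, we obtain positive $Y^{(k)}$, $\widehat x_k$ and $p_k$ such that
\begin{equation}\label{factor}
g(Y)=\kappa_k\,g(Y^{(k)})\,\xx_{i_k}(p_k)\cdots\xx_{i_1}(p_1),\qquad
\kappa_k=\xx_{i_1}(\ast)\overline\sigma_{i_1}\cdots\xx_{i_k}(\ast)\overline\sigma_{i_k}.
\end{equation}
The stars stand for real numbers whose values will not matter. By \eqref{liftP}, for every $j\in I$,
\begin{equation}\label{prods}
\prod_{l>k,\ i_l=j}Y^{(k)}_l=\prod_{l>k,\ i_l=j}\widehat x_l,\qquad\text{and so}\qquad
p_k=\widehat x_k\prod_{l>k}\widehat x_l^{\,c_{i_l,i_k}}.
\end{equation}

Let $Y$ depend on a parameter $R\to\infty$. For a positive function $f$ of $R$ write $\deg f=\lim\log f/\log R$. This turns products into sums and sums into maxima. Suppose that $\deg Y_k=d_{i_k}y_k$ for all $k$, and let $x=X(y)$. Since $d_ic_{ij}=d_jc_{ji}$, we have $\deg\widehat\eta_k=d_{i_k}\eta_k(y)$. So the first equation of \eqref{liftP} becomes the definition of $P_i$. By induction and \eqref{prods},
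\begin{equation}\label{degs}
\deg\widehat x_k=d_{i_k}x_k,\qquad\deg p_k=d_{i_k}U(x)_k.
\end{equation}

\begin{prop}\label{trailformula}
The set $\Gamma_a$ is nonempty, and $M_a(y)=H(X(y))$ for all $y\in\R^N$.
\end{prop}
\begin{proof}
Let $v=v_{\omega_a}$ and $v'=F_{i_N}^{(z_N)}\cdots F_{i_1}^{(z_1)}v$, with divided powers. Then $v'$ spans the weight space of $\mu_N$. As $\ii$ is reduced, $\mu_{k-1}+\alpha_{i_k}$ is not a weight of $V(\omega_a)$. Hence $\kappa_N^{-1}v=\pm v'$, and \eqref{factor} yields
\begin{equation}\label{twist}
g(Y)^{-1}v=\pm\,\xx_{i_1}(-p_1)\cdots\xx_{i_N}(-p_N)\,v'.
\end{equation}
We compare the components of weight $\gamma_0=\sigma_a\omega_a$, whose weight space is spanned by $F_av$. For $\gamma\in\Gamma_a$ with $n=n(\gamma)$ write $E_{i_1}^{(n_1)}\cdots E_{i_N}^{(n_N)}v'=C_\gamma F_av$. Applying $E_a$ and Lemma \ref{pos} shows that $C_\gamma>0$. The sum of the $n_k$ does not depend on $\gamma$, so all terms on the right of \eqref{twist} have the same sign. Computing the left side from \eqref{gtorus} and \eqref{prods}, we get
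\[ S_{a,N}\prod_k\widehat x_k^{\,\gamma_0(h_{i_k})}=\sum_{\gamma\in\Gamma_a}C_\gamma\prod_kp_k^{n_k(\gamma)}. \]
In particular $\Gamma_a\ne\emptyset$. Taking degrees,
\[ d_aM_a(y)=\max_{\gamma\in\Gamma_a}\Bigl(\sum_kd_{i_k}n_k(\gamma)U(x)_k-(\gamma_0,|x|)\Bigr). \]
The coefficient of $x_l$ in the bracket is
\[ d_{i_l}n_l(\gamma)-(\gamma_{l-1},\alpha_{i_l})=-\tfrac12(\gamma_{l-1}+\gamma_l,\alpha_{i_l})=d_a\,r(\gamma)_l.\qedhere \]
\end{proof}

\begin{prop}\label{concave}
For $x\in\R^N$, $0\le k\le N$ and $j\in I$, the coefficient of $\alpha_j$ in $|\Phi^t(x)|_k$ is a concave function of $t\in\R$.
\end{prop}
\begin{proof}
Let $v=v_{\omega_j}$. For $l\le k$, the weight $\sigma_{i_l}\cdots\sigma_{i_k}\omega_j$ is the lowest one on its $\alpha_{i_l}$-string, because $\ii$ is reduced. So $\xx_{i_l}(\ast)$ does not change the component of this weight of any vector. By \eqref{factor} and \eqref{prods}, the component of weight $w_k\omega_j$ of $g(Y)v$ is therefore
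\begin{equation}\label{minor}
\prod_{l>k,\ i_l=j}\widehat x_l^{\,-1}\cdot\overline\sigma_{i_1}\cdots\overline\sigma_{i_k}v.
\end{equation}
Let $y=X^{-1}(x)$ and $t\ge0$. Put $Y_l=R^{d_{i_l}y_l}$ and $\tau=R^{d_a(t-M_a(y))}$, and define $Y'$ by \eqref{push} with $i=a$. Comparing \eqref{Yprime} with \eqref{psi} gives $\deg Y'_l=d_{i_l}(\psi_a^{-t}y)_l$.

We have $g(Y')v=\xx_a(\tau)g(Y)v$. There is a product of the $E_i$ mapping the weight space of $w_k\omega_j$ isomorphically onto $\R v$. By Lemma \ref{pos} and \eqref{gtorus}, the coefficient of $\overline\sigma_{i_1}\cdots\overline\sigma_{i_k}v$ in $\xx_a(\tau)g(Y)v$ is thus a Laurent polynomial in $Y$ and $\tau$ whose coefficients all have the same sign. Its degree is a maximum of finitely many affine functions of $t$. By \eqref{minor} for $Y'$ and by \eqref{degs}, this degree equals
\[ -d_j\sum_{l>k,\ i_l=j}\Phi^{-t}(x)_l. \]
This proves concavity on $(-\infty,0]$ for every $x$. The group law extends it to $\R$.
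\end{proof}

\subsection{The velocity of the flow}

\begin{lem}\label{generic}
For $x\in X(\Omega)$ the set $\Gamma_a(x)$ consists of one trail $\gamma$, and $\Phi^{-t}(x)=x-t\,s(\gamma)$ for small $t\ge0$.
\end{lem}
\begin{proof}
Let $x=X(y)$ and let $X=A$ near $y$. There is a unique $k$ with $i_k=a$ and $\eta_k(y)=M_a(y)$, and $M_a=\eta_k$ near $y$. By Proposition \ref{trailformula}, $H$ is linear near $x$. So there is a single maximizer $\gamma$, and $\eta_k(v)=\langle Av,r(\gamma)\rangle$ for all $v$. Lemma \ref{form} gives
\[ d_a\langle Av,r(\gamma)\rangle=\chi(\one_k,v)=\sum_ld_{i_l}U(A\one_k)_l(Av)_l. \]
Since $A$ is invertible, $U(A\one_k)=\check r(\gamma)$. Hence $A\one_k=s(\gamma)$ by \eqref{rs}. Finally, $\psi_a^{-t}y=y-t\one_k$ for small $t\ge0$ by \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
The statements on $\varepsilon_a$, on $e_a$ and on when $f_ax\in B_w$ follow from Lemmas \ref{tensor} and \ref{Xstr}, equation \eqref{epsi} and Proposition \ref{trailformula}. If $f_ax\in B_w$, then $x=e_af_ax=\Phi^{-1}(f_ax)$. This proves (2).

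Fix $x\in\R^N$, and let $v^+$ and $v^-$ be the right and left derivatives of $\Phi^t(x)$ at $t=0$. There is a full-dimensional closed cone $C\subset\R^N\times\R$ on which $\Phi$ is linear and which contains $(x,t)$ for all small $t\ge0$. In the interior of $C$ we have $\partial_t\Phi=v^+$. The map $(x',t')\mapsto\Phi^{t'}(x')$ is open and $X(\Omega)$ is dense. So there are interior points $(x',t')$ of $C$, arbitrarily close to $(x,0)$, with $x''=\Phi^{t'}(x')\in X(\Omega)$. For $x''$ close to $x$ we have $\Gamma_a(x'')\subset\Gamma_a(x)$. By Lemma \ref{generic}, $v^+=s(\gamma^+)$ for some $\gamma^+\in\Gamma_a(x)$. In the same way $v^-=s(\gamma^-)$ for some $\gamma^-\in\Gamma_a(x)$.

Let $\gamma\in\Gamma_a(x)$ be such that $r(\gamma)$ is a vertex of the convex hull of $r(\Gamma_a(x))$. Then $x$ is a limit of points $x'\in X(\Omega)$ with $\Gamma_a(x')=\{\gamma\}$. By Lemma \ref{generic} and Proposition \ref{concave},
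\[ \Phi^t(x')\le x'+t\,s(\gamma)\qquad\text{for all }t\in\R. \]
By continuity the same inequality holds at $x$. Taking $t$ small of either sign gives
\[ s(\gamma^+)\le s(\gamma)\le s(\gamma^-). \]
These inequalities pass to convex combinations, so they hold for every $\gamma\in\Gamma_a(x)$. Thus $\gamma^+$ is the least and $\gamma^-$ the greatest element of $\Gamma_a(x)$. This proves the first assertion and (1).
\end{proof}

\section{The average of the steps}\label{sec:single}

Theorem \ref{main} writes $f_ax-x$ as an average of $L$ vectors $s(\gamma)$. In finite type this average comes from a trail.

\begin{thm}\label{single}
In finite type, for every $x\in\Si$ there is a unique $\gamma\in\Gamma_a$ with $f_ax=x+s(\gamma)$.
\end{thm}

We use finite dimensional graded modules over the quiver Hecke algebras of $\g$, and we ignore grading shifts. We write $\circ$ for convolution, $\mathsf L(i)$ for the simple module of weight $\alpha_i$, and $\EE_i$ for the functor removing a first letter $i$. For $n\in\N^N$ let $\ii^n$ be the word $i_1^{n_1}\cdots i_N^{n_N}$. We need the following facts; for (a)--(c) see \cite{KL,LV}.
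\begin{enumerate}
\item[(a)] The simple modules are self-dual and form the crystal $B(\infty)$, and reversing words induces $*$. For simple $M$, the module $f_iM$ is the head of $\mathsf L(i)\circ M$ and the socle of $M\circ\mathsf L(i)$. Every simple submodule of $\EE_i^jM$ is isomorphic to $e_i^jM$. For $j=\varepsilon_i(M)$, the module $\EE_i^jM$ is a direct sum of $j!$ copies of $e_i^jM$, and $\EE_i^{j+1}M=0$.
\item[(b)] The module $\EE_i^m(A\circ M)$ has a filtration whose layers are the modules $\EE_i^{m-j}A\circ\EE_i^jM$, each occurring $\binom mj$ times.
\item[(c)] We have $\Hom(S,A\circ M)=\Hom(\Res S,M\boxtimes A)$, and the dual of $A\circ M$ is the convolution of the duals in the opposite order.
\item[(d)] If $M_2$ is simple and $D\to M_1\circ M_2$ and $M_2\circ M_3\to M$ are nonzero, then the composite $D\circ M_3\to M_1\circ M_2\circ M_3\to M_1\circ M$ is nonzero \cite[Lemma 3.1.5]{KKKO}.
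\end{enumerate}

\begin{lem}\label{socle}
Let $S$ and $M$ be simple. If $S\subset A\circ M$, then $n=\str(S)-\str(M)$ lies in $\N^N$ and $\ii^n$ is a word of $A$. If $S\subset M\circ A$, the same holds for $n=y(S)-y(M)$.
\end{lem}
\begin{proof}
The second statement is the mirror image of the first. For the first, let $i=i_1$, $m=\varepsilon_i(S)$ and $S'=e_i^mS$. By (a) and (b), $S'$ embeds into $\EE_i^{m-j}A\circ\EE_i^jM$ for some $0\le j\le m$. By (c) there is a nonzero map $\Res S'\to\EE_i^jM\boxtimes\EE_i^{m-j}A$.

As a module over the first tensor factor, its image contains $e_i^jM$. No word of $S'$ begins with $i$, so $\varepsilon_i(e_i^jM)=0$, that is, $j=\varepsilon_i(M)$. Then $\EE_i^jM$ is a sum of copies of $e_i^jM$, and hence $S'\subset\EE_i^{n_1}A\circ e_i^jM$. Repeating this for $i_2,\dots,i_N$ gives $\EE_{i_N}^{n_N}\cdots\EE_{i_1}^{n_1}A\neq0$. The word $\ii^n$ has the weight of $A$, so it is a word of $A$.
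\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $D$ be the simple module of the cyclotomic quiver Hecke algebra for $\omega_a$ which corresponds to the lowest weight vector $v'$ of $V(\omega_a)$ \cite{KK}. A word $j_1\cdots j_m$ of the appropriate weight occurs in $D$ if and only if $E_{j_1}\cdots E_{j_m}v'\ne0$. Thus $\varepsilon_a(D)=1$, and $K=\EE_aD$ is simple. The words of $K$ of the form $\ii^n$ are exactly those with $n=n(\gamma)$, $\gamma\in\Gamma_a$.

The only word of $D$ of the form $\ii^n$ is $\ii^z$. Indeed, take degrees in the component of weight $\omega_a$ of \eqref{twist}. This shows that the maximum of $\sum_kd_{i_k}n_kU(x)_k$ over these $n$ is a linear function of $x\in\R^N$, so there is only one such $n$. In particular $\str(D)=z$.

Let $B$ be the simple module with string datum $x$. We claim that $D\circ B$ is simple with string datum $x+z$. By Lemma \ref{socle}, every simple submodule of $D\circ B$ is the module $S$ with $\str(S)=x+z$. By (a) and (b), the word $\ii^{x+z}$ has multiplicity $\prod_k(x_k+z_k)!$ both in $S$ and in $D\circ B$. So $S$ occurs only once as a composition factor. (This is the extremal word argument of \cite{Kl}.)

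A simple quotient $S'$ of $D\circ B$ embeds into $B\circ D$ by (c). So $y(S')=y(B)+z$ by Lemma \ref{socle}. Now $\eta_k(z)=\omega_a(h_{i_k})$ depends only on the letter $i_k$. Hence adding $z$ to $y$ adds $z_1$ to $M_{i_1}(y)$ and adds $(z_2,\dots,z_N)$ to $y^{(1)}$. The same argument applies to the shorter word, with $\mu_1$ in place of $\omega_a$, and so on. Therefore $X(y+z)=X(y)+z$, and $S'\cong S$ by Lemma \ref{Xstr}. The kernel of $D\circ B\to S'$ thus has no simple submodule, which proves the claim.

By (a) there are nonzero maps $D\to K\circ\mathsf L(a)$ and $\mathsf L(a)\circ B\to f_aB$. By (d) and the claim, $S\subset K\circ f_aB$. Lemma \ref{socle} now gives $x+z-f_ax=n(\gamma)$ for some $\gamma\in\Gamma_a$, that is, $f_ax=x+s(\gamma)$. The trail is unique because $s$ is injective.
\end{proof}

\begin{rem}
Via $G^\lambda$, every vector $f_a\xi-\xi$ on Lusztig data is likewise of the form $\check r(\gamma)$. The proof of Theorem \ref{polar} shows that every vertex of $Q$ occurs. We have not decided whether all other trails occur, nor whether Theorem \ref{single} extends beyond finite type.
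\end{rem}

\end{document}
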